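# A SHORT PROOF OF THE RISK BOUND FOR RECURSIVE ESTIMATION OF TIME VARYING AUTOREGRESSIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the theorem of Moulines, Priouret and Roueff on the uniform $L^p$-risk of the normalized least mean squares estimator for time varying autoregressions. The error is written as a sum of errors of restarted copies of the algorithm, each run for about $1/\mu$ steps, where $\mu$ is the step-size. A one-step inequality bounds these local errors, and an explicit Lyapunov function shows that they are forgotten at a geometric rate. The argument also weakens the assumptions. If the innovations have moments of order $q$, the bound holds for $q>2$ and $1\le p<q$, in place of $q\ge4$ and $1\le p\le q/3$.

**1. Introduction.** Consider the time varying autoregressive (TVAR) model

$$
(1)\qquad X_{k,n}=\boldsymbol\theta((k-1)/n)^T\mathbf X_{k-1,n}+\sigma(k/n)\,\varepsilon_{k,n},\qquad k=1,\dots,n,
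$$

in which

– $\mathbf X_{k,n}:=[X_{k,n}\ \cdots\ X_{k-d+1,n}]^T$ collects the last $d$ observations,

– $\boldsymbol\theta=[\theta_1\ \cdots\ \theta_d]^T:[0,1]\to\mathbb R^d$ is the curve to be estimated,

– $\sigma:[0,1]\to(0,\infty)$ gives the scale of the *innovations* $\varepsilon_{k,n}$.

The normalized least mean squares (NLMS) algorithm with step-size $\mu>0$ starts from $\hat{\boldsymbol\theta}_{0,n}:=0$ and computes

$$
(2)\qquad \hat{\boldsymbol\theta}_{k+1,n}:=\hat{\boldsymbol\theta}_{k,n}+\mu\,\bigl(X_{k+1,n}-\hat{\boldsymbol\theta}_{k,n}^T\mathbf X_{k,n}\bigr)\frac{\mathbf X_{k,n}}{1+\mu|\mathbf X_{k,n}|^2},\qquad 0\le k<n .
$$

The estimator of $\boldsymbol\theta(t)$ is $\hat{\boldsymbol\theta}_n(t;\mu):=\hat{\boldsymbol\theta}_{[tn],n}$, where $[\cdot]$ is the integer part.

Model (1) is a basic example of a locally stationary process (see [2]), and its recursive estimation was studied in [1] for $d=1$. For general $d$, Moulines, Priouret and Roueff ([12], Theorem 2) bounded the $L^p$-risk of $\hat{\boldsymbol\theta}_n$ uniformly over Lipschitz classes. Related later work treats adaptive forecasting [4] and local stochastic gradient estimation of time varying parameters [5].

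The main difficulty is the stability of a product of dependent random matrices. General results on such products (see, e.g., [3, 6, 11, 13]) rest on excitation, mixing or multiplicative drift conditions, and [12] develops its own theory to handle innovations with few moments. It derives covariance bounds for weighted Lipschitz functions of the process, and from them a lower bound on the smallest eigenvalue of a random sum when the state is not too large. Two supermartingales then turn this into stability. Finally, the noise and bias terms are treated by summation by parts and Burkholder's inequality.

None of these steps is needed here. We rely on two observations.

– *Stability can be checked on one vector at a time.* This requires only a lower bound on the conditional second moment of $\mathbf X_{k,n}$ in one direction, and such a bound holds whatever the current state. The normalization in (2) contributes a remainder of order $o(\mu)$, which a small weight in the Lyapunov function absorbs.

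– *Over $1/\mu$ steps, stability is not needed.* A copy of the algorithm restarted at the true parameter stays within the claimed risk for that long, because the NLMS step is nonexpansive. Noise and bias are handled together.

The individual devices have precedents. Adding a small multiple of a drift function to obtain a strict contraction is the idea of Hairer and Mattingly's proof of Harris' theorem [8]. Freezing the iterate over a short window is common in stochastic approximation (see, e.g., [16]). Summing propagated local errors is the "Lady Windermere's fan" of numerical analysis [7]. Inequalities (11) and (12) below are energy relations of the kind used in [9]. Lemma 8 is a known smoothness inequality [14, 15], applied to random matrix products in [10]. Lemmas 3 and 5 are variants of Proposition 13 and of the first part of Lemma 17 in [12]. All the auxiliary results are proved below.

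Section 2 states the risk bound. Section 3 establishes the properties of the TVAR process that we need, and Section 4 proves the bound. The Appendix contains the proof of the smoothness inequality.

**2. Main results.** We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $\|Z\|_p:=(\mathbb E|Z|^p)^{1/p}$. The assumption on the innovations is that of [12].

(A1) For each $n\geq1$, the variables $\mathbf X_{0,n},\varepsilon_{1,n},\dots,\varepsilon_{n,n}$ are independent, with $\mathbb E\varepsilon_{k,n}=0$ and $\mathbb E\varepsilon_{k,n}^2=1$. Moreover, $\sup_n\|\mathbf X_{0,n}\|_q$ and $\sup_{k,n}\|\varepsilon_{k,n}\|_q$ are finite.

Fix $\beta\in(0,1]$, $L>0$, $\rho\in(0,1)$ and $0<\sigma_-\le\sigma_+<\infty$. The class $\mathcal C=\mathcal C(\beta,L,\rho,\sigma_-,\sigma_+)$ consists of the pairs $(\boldsymbol\theta,\sigma)$ such that, for all $s,t\in[0,1]$,

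$$
(3)\qquad
\begin{gathered}
|\boldsymbol\theta(t)|\le L,\qquad |\boldsymbol\theta(t)-\boldsymbol\theta(s)|\le L|t-s|^\beta,\qquad \sigma_-\le\sigma(t)\le\sigma_+,\\
1-\sum_{j=1}^d\theta_j(t)z^j\ne0\quad\text{for all complex } z \text{ with } |z|<\rho^{-1}.
\end{gathered}
$$

Expectations are taken under model (1) with parameter $(\boldsymbol\theta,\sigma)$.

THEOREM 1. *Suppose that* (A1) *holds for some $q>2$, and let $1\le p<q$. One can find positive constants $M$, $\delta$ and $\mu_0$ for which*

$$
(4)\qquad \|\hat{\boldsymbol\theta}_n(t;\mu)-\boldsymbol\theta(t)\|_p\le M\bigl(|\boldsymbol\theta(0)|(1-\delta\mu)^{tn}+\sqrt\mu+(n\mu)^{-\beta}\bigr)
$$

*whenever $(\boldsymbol\theta,\sigma)\in\mathcal C$, $\mu\in(0,\mu_0]$, $n\ge1$ and $t\in(0,1]$.*

Theorem 2 of [12] is the case $q\ge4$, $p\le q/3$. For $t\ge\eta>0$, the first term in (4) is at most a constant times $(n\mu)^{-\beta}$. Balancing the other two gives the following rate.

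COROLLARY 2. *In the setting of Theorem 1, let $\eta\in(0,1)$, $\alpha>0$ and $\mu_n:=\alpha n^{-2\beta/(1+2\beta)}$. Then, as $n\to\infty$,*

$$
\sup_{(\boldsymbol\theta,\sigma)\in\mathcal C}\ \sup_{t\in[\eta,1]}\|\hat{\boldsymbol\theta}_n(t;\mu_n)-\boldsymbol\theta(t)\|_p=O\bigl(n^{-\beta/(1+2\beta)}\bigr).
$$

Under a Fisher information condition on the innovations, this rate is minimax for $p\ge2$ by Theorem 4 of [12]. That lower bound, the risk expansions and the bias reduction of [12] are separate results, which we neither use nor reprove.

REMARK 1. Theorem 1 is false for $q=2$. Take $\mathbf X_{0,n}=0$, a small constant $\boldsymbol\theta\ne0$, and $\varepsilon_{k,n}$ equal to $n$ or $-n$ with probability $1/(2n^2)$ each, and to $0$ otherwise. With probability at least $1-1/n$, all the observations vanish, and so does the estimator. Yet the right-hand side of (4) tends to zero for $t=1$ and $\mu=n^{-1/2}$. The theorem is also false for $p>q$, since $\hat{\boldsymbol\theta}_{2,n}\notin L^p$ when $\mathbf X_{0,n}=0$ and $\varepsilon_{2,n}\notin L^p$. We make no claim for $p=q>2$.

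**3. Stability and excitation of the TVAR process.** From now on we assume (A1) with $q>2$, fix $n$ and $(\boldsymbol\theta,\sigma)\in\mathcal C$, and drop the index $n$. Put $\boldsymbol\theta_k:=\boldsymbol\theta(k/n)$ and $\sigma_k:=\sigma(k/n)$. Let $\mathcal F_k$ be generated by $\mathbf X_0,\varepsilon_1,\dots,\varepsilon_k$, and write $\mathbb E_k$ for conditional expectation given $\mathcal F_k$.

All constants depend only on $d,p,q,\beta,L,\rho,\sigma_\pm$ and the two suprema in (A1). In particular, they do not depend on $n$, $\mu$ or $(\boldsymbol\theta,\sigma)$. The value of $C$ may change from line to line.

Let $\Theta_k$ be the $d\times d$ matrix with first row $\boldsymbol\theta_k^T$, ones on the subdiagonal and zeros elsewhere. Then

$$
(5)\qquad \mathbf X_{k+1}=\Theta_k\mathbf X_k+\sigma_{k+1}\varepsilon_{k+1}[1\ 0\ \cdots\ 0]^T .
$$

By (3), $|\Theta_k|\le L+1$ and $|\Theta_k-\Theta_j|\le L(|k-j|/n)^\beta$. The nonzero eigenvalues of $\Theta_k$ are the reciprocals of the roots of the polynomial in (3) at $t=k/n$, so they have modulus at most $\rho$.

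LEMMA 3. *There is an integer constant $r>d$ such that*

$$
(6)\qquad |\Theta_{k+r-1}\cdots\Theta_k|\le 1/2,\qquad 0\le k\le n-r .
$$

PROOF. By Schur triangularization, $\Theta_k$ is unitarily similar to $D+R$, where $D$ is diagonal, $R$ is strictly upper triangular, $|D|\le\rho$ and $|R|\le L+2$. In the expansion of $(D+R)^\ell$, every product with $d$ or more factors $R$ vanishes. Hence, for $\ell\ge d$,

$$
|\Theta_k^\ell|\le\sum_{i=0}^{d-1}\binom{\ell}{i}\rho^{\ell-i}(L+2)^i .
$$

Fix $\ell$ so large that the right-hand side is at most $1/4$. Changing one factor at a time gives

$$
|\Theta_{k+\ell-1}\cdots\Theta_k-\Theta_k^\ell|\le \ell(L+1)^{\ell-1}L(\ell/n)^\beta ,
$$

which is at most $1/4$ once $n$ exceeds some constant $n_0$. Let $r$ be a multiple of $\ell$ larger than both $d$ and $n_0$. The condition $0\le k\le n-r$ forces $n>n_0$, so the product in (6) splits into $r/\ell$ products of norm at most $1/2$. $\square$

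We keep this $r$ throughout, and set $V_k:=1+|\mathbf X_k|^q$ and $S_k:=\sum_{i=k}^{k+r-1}|\mathbf X_i|^2$.

LEMMA 4. *There is a constant $K$ such that $\mathbb EV_k\le K$ for $0\le k\le n$ and*

$$
(7)\qquad \mathbb E_k[V_{k+r}]\le\tfrac12V_k+K,\qquad 8\,\mathbb E_k[S_k^{q/2}]\le KV_k,\qquad 0\le k\le n-r .
$$

PROOF. For $0\le i\le r$ and $k+i\le n$, iterating (5) yields

$$
(8)\qquad |\mathbf X_{k+i}|\le|\Theta_{k+i-1}\cdots\Theta_k|\,|\mathbf X_k|+W_{k,i},\qquad W_{k,i}:=\sigma_+(L+1)^r\sum_{l=1}^{i}|\varepsilon_{k+l}| .
$$

The matrix product has norm at most $(L+1)^r$, and $W_{k,i}$ is independent of $\mathcal F_k$ with $\|W_{k,i}\|_q\le C$. This gives the second bound in (7). For $i=r$, (6) and convexity give

$$
|\mathbf X_{k+r}|^q\le\tfrac12|\mathbf X_k|^q+\tfrac12(2W_{k,r})^q,
$$

and the first bound follows. Finally, (8) with $k=0$ bounds $\mathbb EV_i$ for $i<r$. Iterating $\mathbb EV_{k+r}\le\frac12\mathbb EV_k+C$ then bounds all the $\mathbb EV_k$. $\square$

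LEMMA 5. *Let $\kappa:=\sigma_-^2/(d(1+L^2))$. If $k+d\le j\le n$ and $\mathbf v$ is a bounded $\mathcal F_k$-measurable vector, then*

$$
(9)\qquad \mathbb E_k[(\mathbf v^T\mathbf X_j)^2]\ge\kappa|\mathbf v|^2 .
$$

PROOF. By the tower property, we may take $k=j-d$. Solving the last $d$ equations (1) for the innovations gives

$$
\boldsymbol\xi:=[\sigma_j\varepsilon_j\ \cdots\ \sigma_{j-d+1}\varepsilon_{j-d+1}]^T=B\mathbf X_j+\mathbf Z .
$$

Here $\mathbf Z$ is $\mathcal F_k$-measurable, and $B$ is a deterministic triangular matrix with unit diagonal. Each row of $B$ has squared norm at most $1+L^2$, so $|B|^2\le d(1+L^2)$.

Write $\mathbf v=B^T\mathbf w$, so that $\mathbf v^T\mathbf X_j=\mathbf w^T\boldsymbol\xi-\mathbf w^T\mathbf Z$. The vector $\boldsymbol\xi$ is centered and independent of $\mathcal F_k$, and its covariance matrix is at least $\sigma_-^2I$. Therefore

$$
\mathbb E_k[(\mathbf v^T\mathbf X_j)^2]\ge\sigma_-^2|\mathbf w|^2\ge\sigma_-^2|\mathbf v|^2/|B|^2\ge\kappa|\mathbf v|^2. \qquad\square
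$$

**4. Proof of Theorem 1.** We take $0<\mu\le1$ and proceed in five steps.

*Step* 1. *One iteration of the algorithm.* Define

$$
A_k:=I-\frac{\mu\mathbf X_k\mathbf X_k^T}{1+\mu|\mathbf X_k|^2}=(I+\mu\mathbf X_k\mathbf X_k^T)^{-1}.
$$

This matrix fixes the vectors orthogonal to $\mathbf X_k$ and multiplies $\mathbf X_k$ by $1-a_k$, where $0\le a_k\le\min(1,\mu|\mathbf X_k|^2)$. For all $\mathbf v,\mathbf b\in\mathbb R^d$,

$$
(10)\qquad |A_k|\le1,\qquad |I-A_k|\le\mu|\mathbf X_k|^2,
$$

$$
(11)\qquad |A_k\mathbf v|^2\le|\mathbf v|^2-2\mu(\mathbf X_k^TA_k\mathbf v)^2,
$$

$$
(12)\qquad |A_k\mathbf v+(I-A_k)\mathbf b|^2\le|\mathbf v|^2+\mu|\mathbf X_k|^2|\mathbf b|^2 .
$$

The bounds (10) are immediate. For (11), put $\mathbf w=A_k\mathbf v$ and expand the squared norm of $\mathbf v=\mathbf w+\mu(\mathbf X_k^T\mathbf w)\mathbf X_k$. For (12), the component of $\mathbf v$ orthogonal to $\mathbf X_k$ is unchanged. Along $\mathbf X_k$, the coordinates $v$ and $b$ satisfy $((1-a_k)v+a_kb)^2\le v^2+a_kb^2$ by convexity.

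Substituting (1) into (2) gives

$$
(13)\qquad \hat{\boldsymbol\theta}_{k+1}=A_k\hat{\boldsymbol\theta}_k+(I-A_k)\boldsymbol\theta_k+\boldsymbol\zeta_{k+1},\qquad \boldsymbol\zeta_{k+1}:=\mu\sigma_{k+1}\varepsilon_{k+1}A_k\mathbf X_k .
$$

Since $\varepsilon_{k+1}$ is centered and independent of $\mathcal F_k$, Lemma 4 shows that

$$
(14)\qquad \mathbb E_k[\boldsymbol\zeta_{k+1}]=0,\qquad \|\boldsymbol\zeta_{k+1}\|_q\le\mu\sigma_+\|\varepsilon_{k+1}\|_q\|\mathbf X_k\|_q\le C\mu .
$$

*Step* 2. *Decomposition into local errors.* For $0\le j\le k\le n$, let $\Psi(k,j):=A_{k-1}\cdots A_j$, with $\Psi(j,j):=I$. Let $\hat{\boldsymbol\theta}{}^{(j)}_k$ be the solution of (13), on the same data, that starts at time $j$ from the true value $\boldsymbol\theta_j$. Define the *global* and *local* errors by

$$
\mathbf e_k:=\hat{\boldsymbol\theta}_k-\boldsymbol\theta_k,\qquad \Delta(k,j):=\hat{\boldsymbol\theta}{}^{(j)}_k-\boldsymbol\theta_k .
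$$

The difference of two solutions of (13) is multiplied by $A_k$ at step $k$. Hence $\mathbf e_k=\Psi(k,j)\mathbf e_j+\Delta(k,j)$.

Put $m:=[tn]$, $N:=[1/\mu]$ and $k_i:=\max(m-iN,0)$. Applying the last identity on the successive intervals $[k_{i+1},k_i]$, and using $\mathbf e_0=-\boldsymbol\theta(0)$, we obtain

$$
(15)\qquad \mathbf e_m=-\Psi(m,0)\boldsymbol\theta(0)+\sum_{i\ge0:\ iN<m}\Psi(m,k_i)\,\Delta(k_i,k_{i+1}).
$$

The next two steps bound the two factors in this sum.

*Step* 3. *Exponential forgetting.*

PROPOSITION 6. *Let $s\ge2$. There are constants $C$, $\delta>0$ and $\mu_0\in(0,1]$, which may also depend on $s$, such that $\delta\mu_0\le1/4$ and*

$$
(16)\qquad \|\Psi(k,j)\|_s\le C(1-\delta\mu)^{k-j},\qquad 0\le j\le k\le n,\quad 0<\mu\le\mu_0 .
$$

PROOF. Assumption (A1) remains true when $q$ is lowered, so in this proof we may suppose that $2<q\le6$. Fix $j$ and a deterministic unit vector $\mathbf v$, and set $\mathbf v_k:=\Psi(k,j)\mathbf v$. Then $\mathbf v_k$ is $\mathcal F_k$-measurable and $|\mathbf v_k|$ is nonincreasing.

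Let $j\le k\le n-r$ and $\mathbf Y:=\mathbf X_{k+r-1}$. By (10),

$$
|\mathbf v_{k+r}-\mathbf v_k|\le\min(2,\mu S_k)\,|\mathbf v_k| .
$$

We apply (11) to the last step of the block, and then the inequality $(\mathbf Y^T\mathbf v_k)^2\le2(\mathbf Y^T\mathbf v_{k+r})^2+2S_k|\mathbf v_{k+r}-\mathbf v_k|^2$. This gives

$$
(17)\qquad
\begin{aligned}
|\mathbf v_{k+r}|^2&\le|\mathbf v_k|^2-2\mu(\mathbf Y^T\mathbf v_{k+r})^2\\
&\le|\mathbf v_k|^2-\mu(\mathbf Y^T\mathbf v_k)^2+2\mu S_k\min(2,\mu S_k)^2|\mathbf v_k|^2\\
&\le|\mathbf v_k|^2-\mu(\mathbf Y^T\mathbf v_k)^2+8(\mu S_k)^{q/2}|\mathbf v_k|^2 .
\end{aligned}
$$

The last line uses $x\min(1,x)^2\le x^{q/2}$, which holds for $x\ge0$ and $2\le q\le6$.

Put $h:=K\mu^{q/2}$. Since $r-1\ge d$, Lemma 5 applies to $\mathbf Y$. From (17), (9), (7) and $|\mathbf v_{k+r}|\le|\mathbf v_k|$, we get

$$
(18)\qquad
\begin{aligned}
\mathbb E_k[|\mathbf v_{k+r}|^2]&\le(1-\kappa\mu+hV_k)\,|\mathbf v_k|^2,\\
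\mathbb E_k[V_{k+r}|\mathbf v_{k+r}|^2]&\le(\tfrac12V_k+K)\,|\mathbf v_k|^2 .
\end{aligned}
$$

Because $q>2$, we can choose $\mu_0\le1$ so that $4hK\le\kappa\mu/2\le1/4$ for all $\mu\le\mu_0$. Our Lyapunov function is

$$
U_k:=(1+4hV_k)\,|\mathbf v_k|^2 .
$$

Adding $4h$ times the second line of (18) to the first yields

$$
\mathbb E_k[U_{k+r}]\le(1-\kappa\mu+4hK+3hV_k)\,|\mathbf v_k|^2\le(1-\kappa\mu/2)\,U_k .
$$

Moreover, $\mathbb EU_j\le1+4hK\le5/4$. Thus, for $j\le k\le n$ and $\ell:=[(k-j)/r]$,

$$
\mathbb E|\mathbf v_k|^2\le\mathbb EU_{j+\ell r}\le\tfrac54(1-\kappa\mu/2)^{\ell}\le2(1-\kappa\mu/2)^{(k-j)/r}.
$$

Now sum over $\mathbf v$ in an orthonormal basis. As $|\Psi(k,j)|\le1$ and $s\geq2$,

$$
\mathbb E|\Psi(k,j)|^s\le\mathbb E|\Psi(k,j)|^2\le2d\,(1-\kappa\mu/2)^{(k-j)/r}.
$$

Since $(1-x)^\gamma\le1-\gamma x$ for $x,\gamma\in[0,1]$, (16) follows with $\delta:=\kappa/(2rs)$. $\square$

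*Step* 4. *Size of the local errors.*

PROPOSITION 7. *If $0<\mu\le1$, $0\le j\le k\le n$ and $k-j\le1/\mu$, then*

$$
(19)\qquad \|\Delta(k,j)\|_q\le C\bigl(\sqrt\mu+(n\mu)^{-\beta}\bigr).
$$

PROOF. We measure distances to the fixed vector $\boldsymbol\theta_k$. For $j\le i\le k$, let

$$
\mathbf z_i:=\hat{\boldsymbol\theta}{}^{(j)}_i-\boldsymbol\theta_k,\qquad \mathbf b_i:=\boldsymbol\theta_i-\boldsymbol\theta_k .
$$

Then $\mathbf z_j=\mathbf b_j$, $\mathbf z_k=\Delta(k,j)$ and $|\mathbf b_i|\le L(n\mu)^{-\beta}$. By (13), for $j\le i<k$,

$$
\mathbf z_{i+1}=\mathbf y_i+\boldsymbol\zeta_{i+1},\qquad \mathbf y_i:=A_i\mathbf z_i+(I-A_i)\mathbf b_i ,
$$

and $\mathbf y_i$ is $\mathcal F_i$-measurable. Taking $L^{q/2}$-norms in (12) gives

$$
\|\mathbf y_i\|_q^2\le\|\mathbf z_i\|_q^2+\mu\|\mathbf X_i\|_q^2|\mathbf b_i|^2 .
$$

By Lemma 8 in the Appendix, (14) and Lemma 4,

$$
(20)\qquad \|\mathbf z_{i+1}\|_q^2\le\|\mathbf y_i\|_q^2+(q-1)\|\boldsymbol\zeta_{i+1}\|_q^2\le\|\mathbf z_i\|_q^2+C\mu\bigl((n\mu)^{-2\beta}+\mu\bigr).
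$$

Summing (20) over at most $1/\mu$ values of $i$, starting from $|\mathbf z_j|\le L(n\mu)^{-\beta}$, proves (19). $\square$

*Step* 5. *Conclusion.* Since $q>2$ and $L^p$-norms increase with $p$, we may assume that $2\le p<q$. Define $s>p$ by $1/s+1/q=1/p$, and take $\delta$ and $\mu_0$ from Proposition 6. In (15) we have $m-k_i=iN$ and $k_i-k_{i+1}\le1/\mu$. Hölder's inequality, (16) and (19) therefore give, for $\mu\le\mu_0$,

$$
\|\mathbf e_m\|_p\le C|\boldsymbol\theta(0)|(1-\delta\mu)^m+C\bigl(\sqrt\mu+(n\mu)^{-\beta}\bigr)\sum_{i\ge0}(1-\delta\mu)^{iN}.
$$

As $\mu N\ge1/2$, the series is at most $\sum_{i\geq0} e^{-\delta i/2}$, which is a finite constant. It remains to replace $m$ by $tn$. We have

$$
(1-\delta\mu)^m\le\tfrac43(1-\delta\mu)^{tn},\qquad |\boldsymbol\theta_m-\boldsymbol\theta(t)|\le Ln^{-\beta}\le L(n\mu)^{-\beta}.
$$

Since $\hat{\boldsymbol\theta}_n(t;\mu)-\boldsymbol\theta(t)=\mathbf e_m+\boldsymbol\theta_m-\boldsymbol\theta(t)$, this proves (4). $\square$

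## APPENDIX: A SMOOTHNESS INEQUALITY

The following inequality is known (see [14, 15] and [10]). We include a proof.

LEMMA 8. *Let $q>2$, and let $\mathbf y,\boldsymbol\zeta\in L^q$ be random vectors in $\mathbb R^d$ with $\mathbb E[\boldsymbol\zeta\mid\mathbf y]=0$. Then*

$$
\|\mathbf y+\boldsymbol\zeta\|_q^2\le\|\mathbf y\|_q^2+(q-1)\|\boldsymbol\zeta\|_q^2 .
$$

PROOF. The map $\mathbf x\mapsto|\mathbf x|^q$ is $C^2$, and its Hessian has norm at most $q(q-1)|\mathbf x|^{q-2}$. Fix $c>0$ and put $g(u):=c+\mathbb E|\mathbf y+u\boldsymbol\zeta|^q$. By dominated convergence, $g$ is $C^2$, and $g'(0)=q\,\mathbb E[|\mathbf y|^{q-2}\mathbf y^T\boldsymbol\zeta]=0$. By Hölder's inequality,

$$
g''(u)\le q(q-1)\,\mathbb E\bigl[|\mathbf y+u\boldsymbol\zeta|^{q-2}|\boldsymbol\zeta|^2\bigr]\le q(q-1)\,g(u)^{1-2/q}\|\boldsymbol\zeta\|_q^2 .
$$

Since $x\mapsto x^{2/q}$ is concave,

$$
(g^{2/q})''\le(2/q)\,g^{2/q-1}g''\le2(q-1)\|\boldsymbol\zeta\|_q^2 .
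$$

Taylor's formula gives $g(1)^{2/q}\le g(0)^{2/q}+(q-1)\|\boldsymbol\zeta\|_q^2$. Let $c\downarrow0$. $\square$
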